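# Quantum effects in gravity beyond any instantaneous potential from sources interleaved in time

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational entanglement between two masses can be explained without a quantum field, either by an instantaneous potential or by certain models of classical gravity. The known signatures of the field commutator are very small compared with the Newtonian phase.

Here, we show in linearised quantum gravity that any protocol with two separated, conserved sources can be replaced by one in which the sources are never active at the same time. The entangling phase and the graviton emission are exactly unchanged. The whole phase, which has Newtonian size, is then a sum of commutators of the radiative field, and maximal entanglement can be approached with vanishing emission. In contrast, any model that couples to the stress-energy tensor through instantaneous potentials, classical fields, or both leaves the sources separable. We also find a sharp threshold: if the sources alternate more slowly than light crosses one laboratory, the phase is bounded by the number of emitted gravitons. Finally, we construct a concentric arrangement that entangles maximally and emits no gravitons at all.

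The protocols are far beyond present technology. They show that the entire gravitational entangling phase can, in principle, be made a test of the quantum memory of the field.

## I. Introduction

No experiment has yet required a quantum description of the gravitational field. The most studied candidate goes back to Feynman's remarks at the 1957 Chapel Hill conference: two masses are prepared in superposition, and one checks whether gravity entangles them [1, 2]. Such *gravitationally induced entanglement* (GIE) is impossible if gravity acts by local operations and classical communication.

Two difficulties separate an observation of GIE from a conclusion about the field. The predicted phase is that of the Newton potential, which couples the masses directly and needs no mediator [3, 4]. Moreover, some models in which gravity is classical do generate entanglement [5, 6].

Chen and Giacomini [7] therefore asked for effects that have the same order in $G$ as the Newtonian phase, do not rely on graviton emission, and require more than the Newton potential. They found two. The first is the phase between two wide sources. As they point out, it also follows from an equal-time coupling between the two stress-energy tensors. The second consists of terms of order $t^3$ in the phase of a probe, due to the commutator of the metric with its conjugate momentum. These terms act on the probe alone. They do not entangle it with the source, and a time-dependent Hamiltonian for the probe would generate them.

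Other proposals address parts of the problem. Frame dragging gives non-Newtonian entanglement, but through a near-field interaction [8]. Retardation distinguishes a field from a potential [9, 10], but it is a small correction in any protocol that lasts much longer than the light travel time.

The closest results are those of Matsui and Xu. Matsui [11] isolated the graviton commutator in a Bargmann phase. That phase is bounded by the graviton emission, is of order $10^{-60}$ for proposed experiments, and is also produced by hybrid classical-quantum dynamics. Xu [12] found a free-flight configuration in which the Newtonian and velocity-dependent constraint terms cancel in the leading entangling amplitude. The remaining entanglement is due to the radiative field. This tests models whose instantaneous interaction also cancels in that configuration.

Here, we obtain an effect that does not have these restrictions. We show that a source can be switched off for a short time without any change in its exterior field. Two laboratories can therefore take turns while accumulating the same phase as in an ordinary GIE experiment. Every equal-time interaction between them then vanishes at every instant, whatever its form, and the entire phase comes from the field commutator. We also determine how fast the laboratories must alternate, and we give a version with exactly zero emission. The results hold to all orders in time, with both laboratories sourcing the field.

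Several ingredients have precedents. Danielson, Satishchandran and Wald [13] showed that correlations attributed to the Newtonian field can equally be attributed to on-shell gravitons. Christodoulou *et al.* [14] observed that, when a mass is suddenly displaced, a radiative field compensates for the change in the Newtonian one. Our construction is a spatially localised form of the cut-off argument behind the time-slice property [15], and it uses non-radiating sources [16]. Entangling two qubits through alternating displacements of an oscillator is the principle of geometric phase gates [17]. The new results are the exact interleaving of arbitrary conserved sources, the threshold, and the emission-free gravitational gate.

In Sec. II, we recall the exact evolution of two quantum sources. In Sec. III, we show how to switch off a source. In Sec. IV, we derive the effect and compare it with models that have no quantum field. Sec. V establishes the threshold, and Sec. VI removes the emission entirely.

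## II. Two quantum sources and their gravitational field

We set $c=1$ and $\kappa=16\pi G$, with signature $(-+++)$. Each laboratory $J=A,B$ holds a qubit with Pauli operators $\hat X_J,\hat Y_J,\hat Z_J$. The qubit controls the matter in that laboratory:

$$
\hat T^{\mu\nu}=T_0^{\mu\nu}+\hat Z_A\,\tau_A^{\mu\nu}+\hat Z_B\,\tau_B^{\mu\nu}. \tag{1}
$$

The static term $T_0$ describes the laboratories at rest. The $\tau_J$ include the apparatus and are *sources*, by which we mean real, smooth, symmetric, conserved tensors of compact support in spacetime.

A laboratory is *active* at time $t$ if the support of its source meets that time slice, and *idle* otherwise. An idle laboratory keeps its qubit, but its two branches have the same stress-energy. Prescribing a stress-energy tensor for each branch is the usual description of GIE [9, 11, 13]. It neglects matter fluctuations within a branch and the nonlinearity of gravity.

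We write the linearised Einstein equations as $\mathcal Eh=T$. The differential operator $\mathcal E$ is formally self-adjoint, and $\mathcal Eh$ is conserved for every $h$. The retarded and advanced solutions are

$$
h^{\rm ret/adv}_{\mu\nu}[\tau](t,\vec x)=\frac{\kappa}{4\pi}\int d^3y\,\frac{\bar\tau_{\mu\nu}(t\mp|\vec x-\vec y|,\vec y)}{|\vec x-\vec y|},\qquad \bar\tau_{\mu\nu}=\tau_{\mu\nu}-\tfrac12\eta_{\mu\nu}\tau^\alpha{}_\alpha . \tag{2}
$$

The response of one source to another is the gauge-invariant number

$$
R(\tau,\sigma)=\frac1{2\hbar}\int d^4x\;\tau\cdot h^{\rm ret}[\sigma]=\frac1{2\hbar}\int d^4x\;\sigma\cdot h^{\rm adv}[\tau], \tag{3}
$$

where the dot contracts both indices.

Once the constraints are solved [12, 18], the only field operators left are the transverse traceless (TT) ones, and

$$
\hat H=\hat H_{TT}-\frac12\int d^3x\,\hat h^{TT}_{ij}\hat T^{ij}+\frac12V(\hat T,\hat T). \tag{4}
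$$

Here $V$ is an equal-time bilinear form that contains the Newton potential. With $\hat h^{TT}$ the free field, we define

$$
\hat\Phi(\tau)=\frac1{2\hbar}\int d^4x\,\hat h^{TT}_{ij}\tau^{ij},\qquad N(\tau)=\langle0|\hat\Phi(\tau)^2|0\rangle . \tag{5}
$$

The quantity $N(\tau)$ is the mean number of gravitons that $\tau$ emits on its own. We abbreviate $N_J=N(\tau_J)$, $R_{AB}=R(\tau_A,\tau_B)$ and $R_{BA}=R(\tau_B,\tau_A)$.

The dynamics is exactly solvable, as is well known [10, 11]. In App. A, we derive

$$
i[\hat\Phi(\tau),\hat\Phi(\sigma)]=R(\tau,\sigma)-R(\sigma,\tau) \tag{6}
$$

and the evolution operator in the interaction picture,

$$
\hat U=e^{i\Theta\hat Z_A\hat Z_B}\,e^{i\hat Z_A\hat\Phi(\tau_A)+i\hat Z_B\hat\Phi(\tau_B)},\qquad \Theta=\tfrac12(R_{AB}+R_{BA}). \tag{7}
$$

Throughout, we omit global phases and the single-qubit $\hat Z$ rotations caused by $T_0$, which can be undone locally.

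We detect entanglement with the witness of Ref. [19],

$$
W=\langle\hat X_A\hat X_B-\hat Y_A\hat Z_B-\hat Z_A\hat Y_B\rangle . \tag{8}
$$

For a product state with Bloch vectors $\vec u,\vec v$, we have $W=u_xv_x-u_yv_z-u_zv_y\le1$. Hence $W\le1$ for all separable states. The maximum $W=3$ is attained only by a maximally entangled state. Starting from $|+\rangle|+\rangle|0\rangle$, Eq. (7) gives

$$
W\ge e^{-2(N_A+N_B)}+e^{-2N_A}\sin2R_{AB}+e^{-2N_B}\sin2R_{BA}. \tag{9}
$$

## III. Switching off a source without changing its exterior field

Let $\psi_{\mu\nu}$ be a smooth symmetric tensor of compact support. Then $\mathcal E\psi$ is a source, and for every source $\sigma$

$$
\hat\Phi(\mathcal E\psi)=0,\qquad R(\sigma,\mathcal E\psi)=R(\mathcal E\psi,\sigma)=\frac1{2\hbar}\int d^4x\;\sigma\cdot\psi . \tag{10}
$$

Both identities follow by integrating $\mathcal E$ by parts. For the first, the free TT field, extended by $\hat h_{0\mu}=0$, satisfies $\mathcal E\hat h=0$. For the second, we use Eq. (3) and $\mathcal Eh^{\rm ret/adv}[\sigma]=\sigma$. Thus $\mathcal E\psi$ emits nothing, and no source outside the support of $\psi$ responds to it.

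We now show that such terms can cancel a given source during prescribed times.

*Let $\tau$ be a source supported in a compact spatial region $K$. Let $w_n$ be a locally finite family of pairwise disjoint closed time intervals, each of length at most $\ell$, and let $\epsilon>0$. Then there is a smooth, compactly supported $\psi$, vanishing farther than $\ell/2+\epsilon$ from $K$, such that $\tau^\sharp=\tau-\mathcal E\psi$ vanishes in a neighbourhood of every $w_n$.*

One cannot simply multiply $\tau$ by a switching function, because this violates conservation. We first express $\tau$ through an unconstrained quantity. For any symmetric spatial tensor $P^{ij}(t,\vec x)$, define

$$
(\mathcal DP)^{00}=\partial_i\partial_jP^{ij},\qquad(\mathcal DP)^{0i}=-\partial_t\partial_jP^{ij},\qquad(\mathcal DP)^{ij}=\partial_t^2P^{ij}. \tag{11}
$$

The tensor $\mathcal DP$ is conserved identically. Choose

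$$
P^{ij}(t,\vec x)=\int_{-\infty}^t ds\,(t-s)\,\tau^{ij}(s,\vec x),
$$

which is supported in $K$. The difference $\tau-\mathcal DP$ is conserved, has no spatial components, and vanishes at early times. The conservation equations then force its $0i$ components, and in turn its $00$ component, to vanish. Hence $\tau=\mathcal DP$.

Only finitely many $w_n$ meet the support of $\tau$, and we need to treat only those. Let $t_n$ be the midpoint of $w_n$. Let $\theta_n(t)$ be a smooth step that equals 0 for $t\le t_n-\delta$ and 1 for $t\ge t_n+\delta$. We set

$$
\psi_n=h^{\rm ret}\big[\mathcal D(\theta_nP)\big]+h^{\rm adv}\big[\mathcal D((1-\theta_n)P)\big]. \tag{12}
$$

Both arguments are conserved and supported in $K$, so Eq. (2) applies to them, and $\mathcal E\psi_n=\mathcal DP=\tau$. The first argument vanishes before $t_n-\delta$ and the second after $t_n+\delta$. Therefore $\psi_n(t,\vec x)$ vanishes unless

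$$
{\rm dist}(\vec x,K)\le|t-t_n|+\delta .
$$

Finally, let $\chi_n(t)$ be smooth, equal to 1 near $w_n$, and zero farther than $\delta$ from $w_n$. We take $\delta\le\epsilon/2$ small enough that the support of $\chi_n$ avoids every other interval and the support of every other $\chi_m$. Then

$$
\psi=\sum_n\chi_n\psi_n \tag{13}
$$

has compact support within $\ell/2+2\delta$ of $K$. Near a treated interval, $\mathcal E\psi=\mathcal E\psi_n=\tau$. Near any other interval, both $\psi$ and $\tau$ vanish. This proves the statement.

Physically, the laboratory replaces its source by a vacuum gravitational field with the same exterior, and restores the source before the disturbance reaches the walls. While the laboratory is idle, its branch-dependent constraint fields vanish everywhere. By Eq. (10), an outside probe nevertheless feels the same field as before. That field is now carried by the TT modes alone.

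## IV. Physical effects beyond any instantaneous potential for interleaved sources

We call two sources *interleaved* if they are never active at the same time. We say that they *alternate with slot length* $\ell$ if $A$ is active only in the intervals $I_n=(n\ell,(n+1)\ell)$ with $n$ even, and $B$ only in those with $n$ odd. Our main result is the following.

*Let $\tau_A,\tau_B$ be any sources supported in disjoint compact regions $K_A,K_B$, and let $\ell<{\rm dist}(K_A,K_B)$. For every $\epsilon>0$, there are sources $\tau_A^\sharp,\tau_B^\sharp$, supported within $\ell/2+\epsilon$ of these regions, that alternate with slot length $\ell$ and give the same evolution operator (7).*

To prove it, we apply Sec. III to $\tau_A$ with the closed odd slots, and to $\tau_B$ with the closed even slots. For small $\epsilon$, the two enlarged regions are disjoint. In Eq. (10), every overlap between a tensor of $A$ and a tensor of $B$ then vanishes, so

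$$
\hat\Phi(\tau_J^\sharp)=\hat\Phi(\tau_J),\qquad R(\tau_A^\sharp,\tau_B^\sharp)=R_{AB},\qquad R(\tau_B^\sharp,\tau_A^\sharp)=R_{BA}. \tag{14}
$$

These quantities determine $\hat U$, which proves the result. If there are more than two branches, or the branch sources are not opposite, the construction applies to each branch separately and changes only single-laboratory phases. The sources may have any shape and width.

Although $\hat U$ is unchanged, its origin in Eq. (4) is different. An interleaved pair splits into finitely many bursts $\tau_n$, numbered in time order, each belonging to one laboratory $J_n$. Each burst is itself a source, and we write $\hat\Phi_n=\hat\Phi(\tau_n)$. The cross term of $V$ is zero at all times. Retardation gives $R(\tau_m,\tau_n)=0$ for $m<n$. By Eq. (6), $R(\tau_n,\tau_m)=i[\hat\Phi_n,\hat\Phi_m]$ for $n>m$, and therefore

$$
\Theta=\frac i2\sum_{\substack{n>m\\ J_n\ne J_m}}[\hat\Phi_n,\hat\Phi_m]. \tag{15}
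$$

Equivalently, the evolution is the time-ordered product

$$
\hat U=\cdots e^{i\hat Z_{J_{n+1}}\hat\Phi_{n+1}}\,e^{i\hat Z_{J_n}\hat\Phi_n}\cdots . \tag{16}
$$

Each factor acts on one qubit and on the radiative field. If the $\hat\Phi_n$ commuted, the whole entangling phase would vanish.

### A. Maximal entanglement with vanishing emission

Let the laboratories be balls of radius $a$, with centres $\vec x_J$ on the $z$ axis at distance $d>2a$, and let $\ell<2a$. We start from two slowly varying quadrupoles, $\tau_J=\mathcal DP_J$, with

$$
P_J^{ij}=\frac q2\,e^{ij}f(t/T)\,g(\vec x-\vec x_J),\qquad e={\rm diag}(-\tfrac12,-\tfrac12,1). \tag{17}
$$

Here $f$ is smooth and compactly supported, with $\int f^2=1$. The profile $g\ge0$ is smooth and spherically symmetric, has unit integral, and has radius $r_0<a-\ell/2$. The alternating sources $\tau_J^\sharp$ then fit inside the laboratories.

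In App. B, we find that at fixed geometry

$$
R_{AB}=R_{BA}=\Theta=\frac{27\,Gq^2T}{2\hbar d^5}\big[1+O(T^{-2})\big],\qquad N_A=N_B\le\frac{3\mu\,Gq^2}{10\pi\hbar\,T^4}, \tag{18}
$$

where $\mu$ depends only on $f$. By Eq. (14), the same values hold for the alternating sources. Restoring $c$,

$$
\frac{N_J}{\Theta}\le\frac{\mu}{45\pi}\Big(\frac d{cT}\Big)^5\big[1+O(T^{-2})\big]. \tag{19}
$$

The leading term of $\Theta$ is the Newtonian phase of the original quadrupoles, with no factor of $1/c$. Choosing $q$ so that $\Theta=\pi/4$, Eq. (9) gives $W=3-O(T^{-5})$.

The amplitude of $\tau_J^\sharp$ is $O(q)=O(T^{-1/2})$. If $T_0$ is a positive static mass density filling the laboratories, every branch therefore satisfies the dominant energy condition for large $T$.

### B. Instantaneous potentials and classical gravity

We now compare this prediction with models that keep the matter description (1) but have no quantum field. For interleaved sources, choose times $t_0<\dots<t_M$ at which both laboratories are idle, such that the protocol lies between $t_0$ and $t_M$ and at most one laboratory is active in each $[t_{k-1},t_k]$. We consider every model with the following two properties.

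1. *Classical memory.* At each $t_k$, everything other than the qubits that can affect their later evolution is a classical variable $z_k$. It may have any distribution and may record the entire past.
2. *Coupling through stress-energy.* Given $z_{k-1}$, the evolution to $t_k$ is a quantum instrument with outcome $z_k$. Its Kraus operators are arbitrary functions of the operators $\hat T^{\mu\nu}(t,\vec x)$ with $t\in[t_{k-1},t_k]$. The choice of instrument may depend on the conditional state of the qubits.

We assume neither spatial locality nor any bound on the noise.

*In every such model, interleaved sources prepared in a product state remain separable, so that $W\le1$.*

Indeed, suppose that $B$ is idle during $[t_{k-1},t_k]$. By Eq. (1), every $\hat T^{\mu\nu}$ in this interval is a function of $\hat Z_A$ alone, and so is every Kraus operator. The same holds with $A$ and $B$ exchanged. Operations on one qubit preserve separability, whichever instrument is chosen, and so does averaging over classical variables. The statement follows by induction on $k$.

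This class contains:

- the Newton potential, the equal-time coupling of Ref. [7], and any other potential built from the stress-energy tensor and finitely many of its time derivatives at one time;
- hybrid classical-quantum dynamics [20, 21], including the entangling Diósi–Penrose model [5, 6];
- mean-field models such as the Schrödinger–Newton equation;
- any combination of these, for instance quantum constraints with a classical radiative field.

All of them give $W\le1$, whereas linearised quantum gravity approaches the algebraic maximum $W=3$.

Perfect switching is not required. The operator in Eq. (8) equals $4\hat\Pi-1$ for a projector $\hat\Pi$, so $W$ changes by at most twice the trace norm of a change in the state. If the steps of a linear model lie within diamond-norm distances $\epsilon_k$ of steps satisfying the two properties, the triangle inequality gives $W\le1+2\sum_k\epsilon_k$.

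Simultaneity here refers to the laboratory frame. One can lengthen the idle intervals so that both laboratories are idle for a time $t_{\rm off}$ at each handover. The sources are then interleaved in every frame moving at a speed below $t_{\rm off}/(d+2a)$.

### C. Direct interactions with delay

The class above does not contain models that directly couple quantum operators at different times, such as absorber theory [3] or quantum-controlled retarded fields [22]. Such couplings are a form of quantum memory. No measurement on the qubits alone can exclude all of them, because integrating out the quantum field produces one.

The Bargmann phase of Ref. [11] excludes some of these models. It is proportional to $R_{AB}-R_{BA}$, so by Eq. (14) it survives interleaving. The two tests can therefore be applied to the same data.

## V. The light-crossing threshold

The protocol of Sec. IV A requires $\ell<2a$. We now show that this condition is not an artefact of the construction.

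*Let the laboratories be disjoint balls of radius $a$, and let the sources alternate with slot length $\ell$. If $\ell>2a$, then for all sources, all distances and any number of slots,*

$$
|R_{AB}|,\ |R_{BA}|,\ |\Theta|\ \le\ \frac{8\ell}{\ell-2a}\sqrt{N_AN_B}. \tag{20}
$$

*If $\ell<2a$, then $\Theta$ can take any fixed positive value with $N_A$ and $N_B$ arbitrarily small.*

The second statement follows from Eqs. (18) and (19). We prove the first in App. C. For $\ell>2a$, the radiation from successive bursts of one laboratory does not overlap in retarded time, so it cannot cancel. The emission of the individual bursts is then controlled by the total emission, and it in turn bounds each commutator in Eq. (15).

The Robertson inequality is known to bound the difference $R_{AB}-R_{BA}$ by $2\sqrt{N_AN_B}$ [11, 23, 24]. That difference does not control the entangling phase, which is the mean of the two responses. Eq. (20) bounds each response separately.

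Above the threshold, the final state cannot approach a maximally entangled one. Its coherences are damped by $e^{-2N_J}$, so a nearly pure state requires $N_A,N_B\to0$, and Eq. (20) then forces the phases to vanish. We do not decide the borderline case $\ell=2a$.

## VI. Commutator of the gravitational field with no graviton emission

In Sec. IV A, the emission is arbitrarily small but not zero. We now show that it can vanish exactly, with only four bursts, if the laboratories are concentric.

Let $\sigma$ be a source supported in $|t|\le b$, $r=|\vec x|\le b$, which on its own would radiate an energy $E>0$. A short quadrupole pulse of the form (17) is an example. By Eq. (2), its retarded field is supported in $|t-r|\le2b$ and its advanced field in $|t+r|\le2b$.

Let $\zeta_L(r)$ be smooth, equal to 1 for $r\le L$ and to 0 for $r\ge L+b$. Writing $\dot\sigma=\partial_t\sigma$, we set $\tau_J=\mathcal E\psi_J$ with

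$$
\psi_A=\zeta_{10b}\,h^{\rm ret}[\sigma],\qquad\psi_B=\lambda\,\zeta_{4b}\big(h^{\rm ret}[\dot\sigma]-h^{\rm adv}[\dot\sigma]\big), \tag{21}
$$

where $\lambda$ is real. Both $\psi_J$ have compact support. Where $\zeta_{10b}=1$ we have $\tau_A=\sigma$, and where $\zeta_{4b}=1$ we have $\tau_B=0$. The sources thus consist of the following bursts.

| Laboratory | Region | Time | Action |
|---|---|---|---|
| $B$ | $4b\le r\le5b$ | $[-7b,-2b]$ | emits a pulse inwards |
| $A$ | $r\le b$ | $[-b,b]$ | emits while that pulse crosses the centre |
| $B$ | $4b\le r\le5b$ | $[2b,7b]$ | cancels its own pulse |
| $A$ | $10b\le r\le11b$ | $[8b,13b]$ | cancels its own pulse |

The laboratories occupy disjoint regions and are interleaved. The centre and the outer shell are both controlled by the qubit of $A$.

By Eq. (10), $\hat\Phi(\tau_A)=\hat\Phi(\tau_B)=0$ as operators. On the support of $\psi_B$ we have $\tau_A=\sigma$, and $\zeta_{4b}=1$ on the support of $\sigma$. Using Eqs. (10), (3) and (6) in turn,

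$$
R_{AB}=R_{BA}=\frac1{2\hbar}\int d^4x\;\sigma\cdot\psi_B=i\lambda[\hat\Phi(\sigma),\hat\Phi(\dot\sigma)]=\frac{2\lambda E}{\hbar}. \tag{22}
$$

The last equality is derived in App. A. Hence

$$
\hat U=\exp\Big(\frac{2i\lambda E}{\hbar}\hat Z_A\hat Z_B\Big)\otimes\hat 1_{\rm field}. \tag{23}
$$

The entangling phase is exactly one commutator of the gravitational field. The field is restored whatever its initial state, so a thermal or squeezed graviton background has no effect. For $\lambda=\pi\hbar/8E$ we obtain $W=3$, while every model of Sec. IV B gives $W\le1$.

## VII. Discussion

We have shown that the full entangling phase of a GIE experiment can be transferred to the commutator of the radiative gravitational field. As in Ref. [7], the phase is of first order in $G$ and does not rely on graviton emission. In addition, it is exact in time, has Newtonian size, and can entangle the sources maximally. The explanations that it excludes are defined by two general properties, with no assumption on the form of the potential or of the noise. Observing it would show that gravity retains quantum information during intervals in which the stress-energy of matter is the same in all branches.

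The result is one of principle. We have worked in linearised gravity with prescribed sources, and we have not designed a material that produces $\tau^\sharp$. The branch label must be distributed over each laboratory in advance, and stored between bursts with no branch-dependent stress-energy.

The switching must also be very fast. For laboratories of millimetre radius, each slot must be shorter than about 7 ps. On dimensional grounds, the stresses involved are of order $c^2$ times the branch-dependent mass density. Sec. V shows that a slower alternating schedule must pay for its phase in emitted gravitons.

The construction uses only the self-adjointness of the field equations, finite propagation speed, and the representation (11) of conserved sources. Electrodynamics has the same ingredients, with $P^{ij}$ replaced by the polarisation, and a much stronger coupling. It is the natural setting for a first demonstration.

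## Appendix A: Details of the calculation of the evolution operator

The free Hamiltonian in Eq. (4) is

$$
\hat H_{TT}=\int d^3x\,\Big[\kappa\,\hat\pi_{TT}^{ij}\hat\pi^{TT}_{ij}+\frac1{4\kappa}(\partial_k\hat h^{TT}_{ij})^2\Big].
$$

Let $\rho=\tau^{00}$ and $S=\tau^{ii}$, and let $\vec j_T,\vec j_L$ be the transverse and longitudinal parts of $\tau^{0i}$. Primes denote the same quantities for $\sigma$. The constraint interaction (Ref. [12], Eqs. (3.18) and (3.19)) is

$$
V(\tau,\sigma)=-\frac\kappa2\int\frac{d^3k}{(2\pi)^3}\frac{C}{k^2},\qquad C=\tfrac12\rho^*\rho'+\tfrac12(\rho^*S'+S^*\rho')-2\vec j_T^{\,*}\cdot\vec j_T'-\tfrac32\vec j_L^{\,*}\cdot\vec j_L' . \tag{A1}
$$

Write $\hat\Phi(\tau)=\int dt\,\hat\phi_\tau(t)$. The canonical commutator and the free evolution give

$$
i[\hat\phi_\tau(t),\hat\phi_\sigma(t')]=\frac\kappa{2\hbar}\int\frac{d^3k}{(2\pi)^3}\frac{\sin k(t-t')}{k}\,\tau^{TT}(t,\vec k)^*\cdot\sigma^{TT}(t',\vec k). \tag{A2}
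$$

We now relate these expressions to $R$. Define $\tilde\tau(\omega,\vec k)=\int d^4x\,e^{i\omega t-i\vec k\cdot\vec x}\tau$. Take $\vec k$ along the third axis, and put $v=\omega/k$ and $p=\tilde\tau^{11}+\tilde\tau^{22}$. Conservation gives $\tilde\tau^{3\nu}=v\tilde\tau^{0\nu}$. Hence $j_L=v\rho$, $S=p+v^2\rho$, the trace is $p-(1-v^2)\rho$, and

$$
\tilde\tau^*\cdot\tilde\sigma=\tilde\tau^{TT*}\cdot\tilde\sigma^{TT}+(1-v^2)^2\rho^*\rho'-2(1-v^2)\vec j_T^{\,*}\cdot\vec j_T'+\tfrac12p^*p' .
$$

Subtracting half the product of the traces, we find

$$
\tilde\tau^*\cdot\tilde{\bar\sigma}=\tilde\tau^{TT*}\cdot\tilde\sigma^{TT}+(1-v^2)\,C .
$$

We multiply by the retarded propagator $[k^2-(\omega+i0)^2]^{-1}$ and integrate. The second term becomes $C/k^2$, which is instantaneous, so

$$
R(\tau,\sigma)=i\int_{t>t'}dt\,dt'\,[\hat\phi_\tau(t),\hat\phi_\sigma(t')]-\frac1\hbar\int dt\,V(\tau,\sigma). \tag{A3}
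$$

Since $V$ is symmetric, Eq. (6) follows.

The static term $T_0$ shifts the TT vacuum and adds terms proportional to $\hat Z_A$ and $\hat Z_B$. These give the omitted local rotations. In the branch $Z_A=\alpha$, $Z_B=\beta$, the remaining source is $\tau=\alpha\tau_A+\beta\tau_B$. The commutator (A2) is a number, so the Magnus series ends at second order. By Eq. (A3), the evolution in this branch is $e^{iR(\tau,\tau)/2}e^{i\hat\Phi(\tau)}$. Since $\alpha^2=\beta^2=1$, this is Eq. (7).

The vacuum two-point function is

$$
\langle\hat\Phi(\tau)\hat\Phi(\sigma)\rangle=\frac{\kappa}{4\hbar}\int\frac{d^3k}{(2\pi)^3k}\,\tilde\tau^{TT}(k,\vec k)^*\cdot\tilde\sigma^{TT}(k,\vec k). \tag{A4}
$$

The radiated energy $E$ is obtained from $N(\sigma)$ by inserting $\hbar k$ in the integrand. A time derivative inserts $-ik$. Hence $\langle\hat\Phi(\sigma)\hat\Phi(\dot\sigma)\rangle=-iE/\hbar$, which gives the last equality in Eq. (22).

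Finally, the Weyl relations give the reduced state of the qubits:

$$
\varrho_{\alpha\beta,\alpha'\beta'}=\tfrac14\,e^{i\Theta(\alpha\beta-\alpha'\beta')-\frac i2(R_{AB}-R_{BA})(\alpha'\beta-\alpha\beta')}\;e^{-\frac12N((\alpha-\alpha')\tau_A+(\beta-\beta')\tau_B)} .
$$

It follows that

$$
\langle\hat Y_A\hat Z_B\rangle=-e^{-2N_A}\sin2R_{AB},\qquad\langle\hat Z_A\hat Y_B\rangle=-e^{-2N_B}\sin2R_{BA},
$$

$$
\langle\hat X_A\hat X_B\rangle=\tfrac12\big(e^{-2N(\tau_A+\tau_B)}+e^{-2N(\tau_A-\tau_B)}\big)\ge e^{-2(N_A+N_B)} .
$$

The inequality uses convexity and the fact that $N$ is a quadratic form. This proves Eq. (9).

## Appendix B: Details of the calculation for two quadrupoles

Reflection in the plane midway between the laboratories exchanges the sources (17), so $R_{AB}=R_{BA}$. From Eqs. (2) and (3),

$$
R_{AB}=\frac{2G}\hbar\int dt\,d^3x\,d^3y\;\frac{\tau_A(t,\vec x)\cdot\bar\tau_B(t-|\vec x-\vec y|,\vec y)}{|\vec x-\vec y|}.
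$$

The contraction is $\frac12\tau_A^{00}\tau_B^{00}$ plus terms with at least two time derivatives of $f(t/T)$. The latter contribute $O(q^2/T)$. Because $\int ff'=0$,

$$
\int dt\,f(t/T)\,f((t-r)/T)=T\,[1+O(r^2/T^2)].
$$

By Newton's shell theorem, the two profiles $g$ interact as points. On harmonic functions, $e^{ij}\partial_i\partial_j=\frac32\partial_z^2$. The leading term is therefore

$$
\frac{GT}\hbar\,\frac{q^2}4\,\frac94\,\partial_z^4\frac1z\Big|_{z=d}=\frac{27\,Gq^2T}{2\hbar d^5}.
$$

For the emission, let $\theta$ be the angle between $\vec k$ and the $z$ axis. Then

$$
|\tilde\tau_J^{TT}|^2=\frac{q^2}4k^4T^2|\tilde f(kT)|^2\,|\tilde g(k)|^2\;\frac98\sin^4\theta .
$$

We have $|\tilde g|\le1$ and $\int d\Omega\,\frac98\sin^4\theta=12\pi/5$. Eq. (A4) then gives the bound in Eq. (18), with $\mu=\int_0^\infty d\nu\,\nu^5|\tilde f(\nu)|^2$.

It remains to bound the amplitude of $\tau_J^\sharp$. We take $\theta_n$ and $\chi_n$ to be translates of fixed functions. Each term $\mathcal E(\chi_n\psi_n)$ is then bounded by a constant times finitely many derivatives of $P_J$, with a constant independent of $n$ and $T$. These derivatives are $O(q)$ uniformly for large $T$, and the terms have disjoint supports. Hence $\sup|\tau_J^\sharp|=O(q)$.

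## Appendix C: Details of the bound above the threshold

Let $\ell>2a$. In this appendix, $\tau_n$ is the part of the source in the slot $I_n$, and $N_n=N(\tau_n)$.

We first bound the emission of the individual bursts. For a source $\tau$ in laboratory $A$, define the waveform

$$
F(u,\hat n)=\Big[\int d^3y\;\tau^{ij}\big(u+\hat n\cdot(\vec y-\vec x_A),\vec y\big)\Big]^{TT},
$$

where the projection is taken with respect to $\hat n$. Up to a phase, its Fourier transform in $u$ is $\tilde\tau^{TT}(\omega,\omega\hat n)$. Eq. (A4), Plancherel's theorem and the integral $\int ds\,4\sin^2(\omega s/2)/s^2=2\pi|\omega|$ give

$$
N(\tau)=\gamma\int du\,du'\,\frac{\|F(u)-F(u')\|^2}{(u-u')^2},\qquad\gamma=\frac{\kappa}{8\hbar(2\pi)^3}, \tag{C1}
$$

where $\|\cdot\|$ is the $L^2$ norm over directions.

The waveform $F_n$ of $\tau_n$ is supported in $L_n=(n\ell-a,(n+1)\ell+a)$, which has length $\ell+2a$. For even $n$, these intervals are separated by gaps of length $s=\ell-2a>0$, on which the total waveform of $A$ vanishes. Let $\Gamma_n$ be the union of the two gaps adjacent to $L_n$.

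Let $D_n$ be the integral in Eq. (C1) for $F_n$, restricted to $L_n\times L_n$. Then

$$
\frac{N_n}\gamma=D_n+2\int_{L_n}du\,\|F_n(u)\|^2\int_{\mathbb R\setminus L_n}\frac{du'}{(u-u')^2}. \tag{C2}
$$

For the total waveform, we keep only the disjoint sets $L_n\times L_n$, $L_n\times\Gamma_n$ and $\Gamma_n\times L_n$. This gives

$$
\frac{N_A}\gamma\ge\sum_{n\ \rm even}\Big[D_n+2\int_{L_n}du\,\|F_n(u)\|^2\int_{\Gamma_n}\frac{du'}{(u-u')^2}\Big]. \tag{C3}
$$

Let $u$ be at distance $x\le\ell+2a$ from one end of $L_n$. The half-line beyond that end contributes $1/x$ to the inner integral in Eq. (C2). The adjacent gap contributes to the inner integral in Eq. (C3) the amount

$$
\frac1x-\frac1{x+s}=\frac1x\,\frac s{x+s}\ge\frac1x\,\frac{\ell-2a}{2\ell}.
$$

Comparing Eqs. (C2) and (C3), and arguing in the same way for $B$, we obtain

$$
\sum_{n\ \rm even}N_n\le\frac{2\ell}{\ell-2a}N_A,\qquad\sum_{m\ \rm odd}N_m\le\frac{2\ell}{\ell-2a}N_B . \tag{C4}
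$$

We now bound $R_{AB}=\sum R(\tau_n,\tau_m)$, where $n$ is even and $m$ is odd. Only terms with $n>m$ contribute. For these, Eq. (6) and the Cauchy–Schwarz inequality give

$$
|R(\tau_n,\tau_m)|=\big|\langle[\hat\Phi_n,\hat\Phi_m]\rangle\big|\le2\sqrt{N_nN_m}.
$$

By Eq. (2), a term vanishes unless the two bursts contain null-separated points. Distances between points of the two laboratories lie in $[d-2a,d+2a]$, so this requires

$$
d-2a-\ell<(n-m)\ell<d+2a+\ell .
$$

This interval has length $4a+2\ell<4\ell$. It therefore admits at most two odd values of $n-m$. For each value, the Cauchy–Schwarz inequality and Eq. (C4) bound the sum over $m$ by $\frac{4\ell}{\ell-2a}\sqrt{N_AN_B}$. This proves Eq. (20) for $R_{AB}$. The same argument applies to $R_{BA}$, and $\Theta$ is their mean.
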